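# The Sharp Sparsity Threshold for Exact Minimax Optimality of Spectral Methods in Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the spectral estimator for phase synchronization attains the minimax risk $\sigma^2/(2np)$, constant included, when the average degree $np$ is much larger than both $\sigma^2$ and $\log n$. We replace $\log n$ by the sharp threshold $\sqrt{(\sigma^2+2/\log\log n)\log n}$. Above it, the same estimator attains the exact constant, apart from the error at isolated vertices. Below it, the estimator does not even attain the rate $\sigma^2/(np)$. A trimmed spectral estimator is exactly minimax optimal whenever consistent estimation is possible. The upper bounds, and a matching minimax lower bound, extend to orthogonal group synchronization in arbitrary, possibly growing, dimension.

## 1 Introduction

In phase synchronization, the unknown is a vector $z^*\in\mathbb C_1^n$, where $\mathbb C_1$ is the unit circle. For $j<k$ one observes $A_{jk}$ and
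$$X_{jk}=A_{jk}\big(z_j^*\overline{z_k^*}+\sigma W_{jk}\big),\tag{1}$$
where the $A_{jk}\sim\text{Bernoulli}(p)$ and $W_{jk}\sim\mathcal{CN}(0,1)$ are all independent. We extend $A,W,X$ to Hermitian matrices with zero diagonal. Both $p$ and $\sigma$ may depend on $n$. The spectral estimator takes a leading eigenvector $u$ of $X$ and returns $\hat z_j=u_j/|u_j|$, with $\hat z_j=1$ if $u_j=0$. The loss is
$$\ell(\hat z,z^*)=\min_{a\in\mathbb C_1}\frac1n\sum_j|\hat z_j-z_j^*a|^2 .$$

Zhang [19] showed that if $np/\sigma^2\to\infty$ and $np/\log n\to\infty$, then with high probability
$$\ell(\hat z,z^*)\le\Big(1+C\Big(\Big(\frac{\sigma^2}{np}\Big)^{1/4}+\sqrt{\frac{\log n}{np}}+\frac1{\log(np)}\Big)\Big)\frac{\sigma^2}{2np}.$$
This matches the minimax lower bound of Gao and Zhang [8]. Section 4.2 of [19] leaves open the case where $np/\log n$ is a small constant. The question remains meaningful far below the connectivity threshold, since only a fraction of about $e^{-np}$ of the vertices lie outside the giant component.

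We determine where optimality ends. Let $N_0$ be the number of isolated vertices of the graph $A$, and put
$$m_*:=\sqrt{\Big(\sigma^2+\frac2{\log\log n}\Big)\log n}.\tag{2}$$

**Theorem 1.** *Assume $np\to\infty$ and $np/\sigma^2\to\infty$, and fix $\epsilon\in(0,1)$.*

*(a) If $np\ge(1+\epsilon)m_*$, then*
$$\ell(\hat z,z^*)\le\Big(1+O_P\Big(\sqrt{\frac{1+\sigma^2}{np}}\Big)\Big)\frac{\sigma^2}{2np}+(4+o_P(1))\frac{N_0}n.\tag{3}$$

*(b) If $np\le(1-\epsilon)m_*$, $\sigma>0$ and $\liminf\ell(\mathbf 1,z^*)>0$, then $\frac{np}{\sigma^2}\ell(\hat z,z^*)\to\infty$ in probability.*

The last term of (3) is zero with high probability if $np-\log n\to\infty$. So the conclusion of [19], including exact recovery for $\sigma=0$, holds whenever the graph is connected with high probability, and the remainder is of smaller order. The last term is also negligible if $\sigma^2\gg np\,e^{-np}$. In particular, for fixed $\sigma>0$ the spectral estimator passes from rate suboptimal to exactly optimal at
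$$np=\sigma\sqrt{\log n}.$$
The condition on $z^*$ in (b) only excludes signals for which the default value $1$ is already a consistent guess. Theorem 3 shows that trimming removes the threshold altogether.

The proof has three main components. The first is a sharp bound on the perturbation $X-pz^*z^{*H}$, which near the threshold is as large as the signal. The second is a first-order approximation that tolerates such a perturbation. As in [19], we expand around the Perron vector of the observed graph. That vector is no longer uniformly close to a constant, so we count its small entries and show that very little noise reaches them. The third is an argument that an eigenvector whose eigenvalue exceeds $(1+\epsilon)np$ cannot have rate optimal phases. This does not follow from localization alone: when $\sigma=0$, a localized Perron vector still gives exact phases on its connected component.

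*Orthogonal Group Synchronization.* Here $d\ge2$ and $Z_1^*,\dots,Z_n^*\in\mathcal O(d)$. The symmetric matrix $X$ has blocks $X_{jk}=A_{jk}(Z_j^*Z_k^{*T}+\sigma W_{jk})$, where $W_{jk}$ has independent $\mathcal N(0,1)$ entries. Let $U\in\mathbb R^{nd\times d}$ hold orthonormal eigenvectors for the $d$ largest eigenvalues of $X$. The spectral estimator is $\hat Z_j=\mathcal P(U_j)$, where $\mathcal P(M)$ is a polar factor of $M$, chosen arbitrarily when it is not unique. The loss is $\ell(\hat Z,Z^*)=\min_{O\in\mathcal O(d)}n^{-1}\sum_j\|\hat Z_j-Z_j^*O\|_F^2$.

We treat the two models together. Write $m=np$ and use the following notation.

| Model | Field $\mathbb F$ | Group $\mathcal G$ | $\beta$ | $r$ |
|---|---|---|---|---|
| Phase, $d=1$ | $\mathbb C$ | $\mathbb C_1$ | $1$ | $\sigma^2/(2m)$ |
| Orthogonal, $d\ge2$ | $\mathbb R$ | $\mathcal O(d)$ | $2$ | $d(d-1)\sigma^2/(2m)$ |

Define
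$$\tau=\frac{d\sigma^2}m,\quad \eta=\tau+\frac1m,\quad L=\log\Big(e+\frac{\log n}m\Big),\quad \rho^2=\Big(\beta\sigma^2+\frac{1+d\sigma^2}L\Big)\log n.\tag{4}$$
In both models $d\tau/4\le r\le d\tau/2$.

**Theorem 2.** *Let $d\ge2$ depend on $n$ arbitrarily. If $\eta\to0$ and $\limsup\rho/m<1$, then*
$$\ell(\hat Z,Z^*)\le\big(1+O_P(\sqrt\eta)\big)r+(4+o_P(1))\frac{dN_0}n.\tag{5}$$

The corresponding theorem of [19] assumes $d=O(1)$ and $m\gg\log n$. Our condition on $\rho$ is automatic when $m\ge c\log n$ for any fixed $c>0$, because $\rho^2\le3\eta m\log n$.

*Related Literature.* The spectral estimator is due to Singer [17]. Gao and Zhang [8, 9, 10] obtained exact constants for maximum likelihood, the generalized power method and semidefinite programming, with $np\gg\log n$ and bounded $d$. For $p=1$, Ling [16] proved blockwise bounds, and Zhong and Ling [21] obtained distributional expansions when $n/(d\sigma^2)\gtrsim d+\log n$. Chen and Kunisky [3] studied rounded spectral estimators in spiked Wigner models at constant signal-to-noise ratio.

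The role of stars in the spectrum of sparse graphs was established in [13, 2]. Gaussian weights at constant average degree were treated in [7]. Trimming high degrees goes back at least to [6], and our use of edge orientations follows [14]. Lemma 2 adapts a Gaussian comparison of van Handel [18], and Lemma 3 is an estimate of Combes–Thomas type [4]. We also use leave-one-out arguments, as in [1, 20], and a van Trees argument, as in [8, 10].

*Organization.* Section 2 gives the propositions behind Theorem 1 and introduces the trimmed estimator. Section 3 treats the orthogonal group. Section 4 discusses limitations, and Section 5 contains the proofs.

*Notation.* We write $\|\cdot\|$ for the Euclidean and operator norms, $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^T$, and $\mathrm{sk}(M)=(M-M^H)/2$. For a block matrix $M$, its $j$th block row is $M_j$ or $M_{j\cdot}$, and $M_T$ consists of the block rows in $T$. The matrix $M_{[S]}$ is $M$ with all blocks outside $S\times S$ set to zero. In the graph $A$, $\deg_j$ is the degree of $j$, and $N[T]$ is $T$ together with its neighbors. For an adjacency matrix $B$, let $\mathcal W_B=(B_{jk}W_{jk})_{j,k}$.

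"Whp" means with probability tending to one. We write $\xi=O_P(a)$ if $\lim_{K\to\infty}\limsup_n\mathbb P(|\xi|>Ka)=0$, and $\xi=o_P(a)$ if $\mathbb P(|\xi|>\delta a)\to0$ for every $\delta>0$. Here $a$ may be zero or random. Constants $c,C>0$ do not depend on $n,p,\sigma,d$ or the signal, and $n$ is always taken large enough.

## 2 Phase Synchronization

From now on we assume $\eta\to0$. Propositions 1–3 are stated in block notation and, except for Proposition 1(c), hold in both models.

Conjugation by $\mathrm{diag}(Z_1^*,\dots,Z_n^*)$ preserves the law of the noise and the norms of the block rows. Our upper bounds hold for every choice of polar factors. We may therefore work with $Z_j^*=I_d$, so that
$$X=A\otimes I_d+\sigma\mathcal W_A,\qquad \bar X:=pJ\otimes I_d.\tag{6}$$

### 2.1 Size of the Perturbation

**Proposition 1.**

*(a) Uniformly over nonempty $S\subset[n]$, $\ \|(X-\bar X)_{[S]}\|\le3\max_{j\in S}\|X_{j\cdot}\|+o_P(m)$.*

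*(b) If $\rho\le m$, then $\|X-\bar X\|\le\rho+o_P(m)$.*

*(c) In the phase model, if $m=o(\log n)$, then $\lambda_1(X)\ge(1-o_P(1))\rho$.*

The threshold (2) is the asymptotic solution of $\rho=m$. Part (a) says that only rows of large norm cause a large perturbation. This suggests keeping only the vertices in $S_1$, where
$$S_0=\{j:\deg_j\le4m\},\qquad S_1=\{j\in S_0:\|X_{j\cdot}\|\le m/10\}.\tag{7}$$
The *trimmed estimator* $\hat Z^{\rm tr}$ is the spectral estimator computed from $X_{[S_1]}$, except that it returns $0$ whenever $U_j=0$. It uses $p$ but not $\sigma$.

### 2.2 First-order Approximation on a Sparse Graph

Let $(Y,B)$ be $(X,A)$ in the plain case and $(X_{[S_1]},A_{[S_0]})$ in the trimmed case. In both cases $B$ depends only on $A$. Let $b_j$ be the degrees of $B$, and let $U$ hold the $d$ leading eigenvectors of $Y$. The hypothesis we need is that, for some fixed $\epsilon\in(0,1)$,
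$$\max\{\|Y-\bar X\|,\|B-pJ\|\}\le(1-\epsilon)m\quad\text{whp}.\tag{8}$$
Let $\lambda^*$ be the largest eigenvalue of $B$, and $v\ge0$ a corresponding eigenvector with $\|v\|^2=n$.

**Proposition 2.** *Under (8), $\lambda^*=m+O_P(\sqrt m)$ and $\|v-\mathbf 1\|^2=O_P(n/m)$. Whp at most $ne^{-cm}$ entries of $v$ are below $1/2$. The number $N_1$ of vertices with $\deg_j\ge1$ and $v_j<1/(3m)$ is $o_P(N_0)$.*

Define the population eigenspace, the first-order noise term and the exceptional set by
$$V^*=v\otimes I_d,\qquad G=\frac\sigma m\mathcal W_B(\mathbf 1\otimes I_d),\qquad T=\{j:v_j<1/2\text{ or }b_j>2m\}.\tag{9}$$

**Proposition 3.** *Under (8), there is $O\in\mathcal G$ such that $V=\sqrt n\,UO$ satisfies*
$$\|V-V^*-G\|_F^2=O_P(nr\eta),\qquad \|(V-V^*)_T\|_F^2=O_P(nrm^{-3}).$$

Rounding magnifies the error at $j$ by about $1/v_j$. The second bound absorbs this factor at all but $N_0+N_1$ vertices of $T$.

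### 2.3 Below the Threshold

**Proposition 4.** *In the phase model (1), assume $\sigma>0$ and $\liminf\ell(\mathbf 1,z^*)>0$. For all fixed $\epsilon,K>0$,*
$$\mathbb P\big(\lambda_1(X)\ge(1+\epsilon)m\ \text{ and }\ \ell(\hat z,z^*)\le K\sigma^2/m\big)\to0.$$

With Proposition 1(c), this gives Theorem 1(b). The trimmed estimator has no such threshold.

**Theorem 3.** *Assume only that $np\to\infty$ and $np/\sigma^2\to\infty$. Then*
$$\ell(\hat z^{\rm tr},z^*)\le\big(1+O_P(\sqrt\eta)\big)\frac{\sigma^2}{2np}+(1+o_P(1))\frac{N_0}n.$$
*Conversely, with the infimum taken over all estimators with values in $\mathbb C^n$,*
$$\inf_{z}\sup_{z^*}\mathbb E\,\ell(z,z^*)\ge(1-o(1))\Big(\frac{\sigma^2}{2np}+(1-p)^{n-1}\Big).$$

Since $\mathbb EN_0/n=(1-p)^{n-1}$, both terms have the optimal constant.

## 3 Orthogonal Group Synchronization

The constants in Propositions 1–3 do not depend on $d$, which leads to Theorem 2. For fixed $d$, its condition on $\rho$ holds if
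$$np\ge(1+\epsilon)\sqrt{(2\sigma^2+2/\log\log n)\log n}.$$
To claim optimality for growing $d$, we also need a lower bound that is uniform in $d$. The next theorem provides it.

**Theorem 4.** *Let $d\ge2$ depend on $n$ arbitrarily, and assume only that $\eta\to0$. Then*
$$\ell(\hat Z^{\rm tr},Z^*)\le\big(1+O_P(\sqrt\eta)\big)r+(1+o_P(1))\frac{dN_0}n.$$
*Conversely, over all estimators with values in $(\mathbb R^{d\times d})^n$,*
$$\inf_Z\sup_{Z^*}\mathbb E\,\ell(Z,Z^*)\ge(1-o(1))\big(r+d(1-p)^{n-1}\big).$$

In both models, $\eta\to0$ is necessary for the minimax risk to be $o(d)$. Indeed, one can always discard edges or add noise, so the minimax risk over randomized estimators is monotone in $p$ and $\sigma$. Necessity follows by applying the lower bound with $m\to\infty$, or $\tau\to0$, arbitrarily slowly.

## 4 Discussions

### 4.1 Form of the Guarantees

As in [19], exact optimality means that an upper bound in probability matches a lower bound in expectation. Unlike [19], we do not give explicit failure probabilities.

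### 4.2 Remaining Cases

Theorem 1 does not cover the window $np=(1+o(1))m_*$, and it does not identify the order of the loss below the threshold. We prove the converse only for phases. For $\mathcal O(d)$, the condition on $\rho$ is shown only to be sufficient.

## 5 Proofs

We pass to subsequences freely when proving that a probability tends to zero. A standard Gaussian $d\times d$ block satisfies $\mathbb E\|W\|^k\le C_kd^{k/2}$. Chernoff's inequality, with a union bound over $j$ and its possible neighbors, gives
$$\mathbb P\big(j\in N[\{k:\deg_k>2m\}]\big)\le e^{-cm},\qquad \mathbb P(j\in N[S_0^c])\le e^{-2m}.\tag{10}$$
The second bound uses $4\log4-3>2$. We also use
$$\|\bar X-\bar X_{[S]}\|\le2m\sqrt{|S^c|/n}.\tag{11}$$
Lemmas 1–5 are proved in Section 5.5.

### 5.1 Proof of Proposition 1

**Lemma 1.** *Let $R=\|(I_d+\sigma W_1,\dots,I_d+\sigma W_k)\|$, with independent standard Gaussian blocks $W_i$. For $t\ge0$,*
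$$\mathbb P\big(R>\sqrt{k(1+d\sigma^2)}+4\sigma\sqrt d+\sigma\sqrt{\beta t}\big)\le e^{-t}.$$

In particular, for fixed $\theta,C_0>0$,
$$\mathbb P(\|X_{j\cdot}\|>\theta m\mid A)\le e^{-cm/\tau}\quad\text{if }\deg_j\le C_0m,\tag{12}$$
where the right side is read as zero if $\sigma=0$.

**Lemma 2.** *Let $B$ be a fixed graph with degrees at most $D$, and let $1\le\log M\le\sqrt D$. Let $\mathcal T$ be the set of $x\in(\mathbb F^d)^n$ with $\|x\|\le1$ and $\max_j\|x_j\|^2\le M/n$. Then $\mathbb E\sup_{x\in\mathcal T}|x^H\mathcal W_Bx|\le C\sqrt{Dd}$.*

*Proof of Proposition 1(a).* Let $T_0=\{j:\deg_j>2m\}$ and $A'=A_{[T_0^c]}$. We use the following case of [14, Theorem 2.1]. With probability at least $1-1/n$, whenever deleting the edges at a set of at most $10n/m$ vertices leaves maximum degree at most $2m$, the resulting adjacency matrix is within $C\sqrt m$ of $\mathbb EA$ in operator norm. By (10), whp $\|A'-pJ\|\le C\sqrt m$.

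Also, whp every set of $s\le n/m^3$ vertices spans at most $2s$ edges, since
$$\sum_{1\le s\le n/m^3}\binom ns\binom{\binom s2}{2s}p^{2s}\le\sum_{1\le s\le n/m^3}\Big(\frac{e^3m^2s}{16n}\Big)^s\to0.$$

Let $x$ be a unit vector supported on $S$, and put $T_x=T_0\cup\{j:\|x_j\|^2>m^5/n\}$. By (10), whp, for every such $x$,
$$|N[T_x]|\le ne^{-cm}+(2m+1)n/m^5\le n/m^3.$$
By Hall's theorem, the edges inside $S$ that meet $T_x$ can be oriented with out-degrees at most two. The part of $X$ on these edges is therefore $F+F^H$, where each block row of $F$ has at most two nonzero blocks. Hence
$$\|Fx\|^2\le2\sum_{k\in S}\sum_j\|X_{jk}x_k\|^2\le2\max_{k\in S}\|X_{k\cdot}\|^2 .$$
Let $x'$ be $x$ with its blocks in $T_x$ set to zero. Then $x^HXx=2\,\mathrm{Re}(x^HFx)+x'^HXx'$. By (11),
$$|x^H(X-\bar X)x|\le2\sqrt2\max_{k\in S}\|X_{k\cdot}\|+o(m)+\|A'-pJ\|+\sigma|x'^H\mathcal W_{A'}x'|.$$
Apply Lemma 2 conditionally on $A$, with $D=2m$ and $M=m^5$. The last term is $O_P(\sigma\sqrt{md})=o_P(m)$, uniformly in $x$. ∎

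*Proof of Proposition 1(b).* Fix $\theta\in(0,1)$ and call $j$ *heavy* if $\|X_{j\cdot}\|>\theta m$. It suffices to prove the bound $\rho+4\theta m+o_P(m)$.

If $m\ge c\log n$, then whp all degrees are at most $Cm$. By (12), whp no vertex is heavy, and part (a) gives the bound. So assume $m=o(\log n)$.

A *piece* is the restriction of a block row to a fixed set of columns. If its norm is $R$, define its cost as $\kappa=(R-4\sigma\sqrt d)_+^2\log n/\rho^2$. By Cauchy–Schwarz,
$$\big(\sqrt{k(1+d\sigma^2)}+\sigma\sqrt{\beta t}\big)^2\le(kL+t)\rho^2/\log n.$$
Given that the piece contains $k$ edges, Lemma 1 thus gives $\mathbb P(\kappa>kL+t)\le e^{-t}$. For fixed $s\in(0,1)$, even after conditioning on the presence of a bounded number of specified edges, we obtain
$$\mathbb Ee^{s\kappa}\le(1-s)^{-1}\exp\big(O(L)+me^{sL}\big)=n^{o(1)}.\tag{13}$$

For a vertex set $Q$ of bounded size, consider the pieces $X_{j,Q^c}$ for $j\in Q$, and $X_{jk}$ for $j<k$ in $Q$. They are independent. Let $\Sigma(Q)$ be the sum of their squared norms. By (13) with $s$ close to one, their total cost exceeds $(1+\theta)\log n$ with conditional probability at most $n^{-1-\theta/2}$. For fixed $h$, the expected number of subtrees of $A$ with at most $h$ vertices is $O(nm^{h-1})=n^{1+o(1)}$. Since $\sigma\sqrt d=o(m)$ and $\rho\le m$, a union bound shows that whp
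$$\sqrt{\Sigma(Q)}\le\rho+\theta m\le2m\quad\text{for all }Q\text{ inside a subtree with at most }h\text{ vertices}.\tag{14}$$

Take $h=2\lceil8/\theta^2\rceil$. Link two heavy vertices if their distance is at most two, and call the resulting components *clusters*. A linked set $Q$ lies in a subtree with at most $2|Q|$ vertices, and
$$|Q|\theta^2m^2<\sum_{j\in Q}\|X_{j\cdot}\|^2\le2\Sigma(Q).$$
By (14), no linked set has $h/2$ elements. So every cluster has fewer than $h/2$ elements and satisfies (14).

By (13), a given vertex is heavy with conditional probability at most $n^{-c}$. The expected number of cycles of length at most $h$ is $n^{o(1)}$. So whp none of these cycles contains a heavy vertex, and there are $o(n)$ heavy vertices. A cycle made of edges meeting a cluster $Q$ has length at most $2|Q|$. These edges therefore form a forest.

Let $(P_1,P_2)$ be a bipartition of this forest. The norm of $X$ on the forest equals the norm of its $P_1\times P_2$ block. Split that block into its rows in $Q$ and its rows outside $Q$. The latter are supported on the columns in $Q\cap P_2$. So the squared norm is at most
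$$\sum_{j\in Q\cap P_1}\|X_{j\cdot}\|^2+\sum_{k\in Q\cap P_2}\|X_{k,Q^c}\|^2\le\Sigma(Q),$$
because each edge inside $Q$ has exactly one end in $P_1$.

Forests of distinct clusters are vertex disjoint. If $S$ is the set of vertices that are not heavy, we get $\|X-X_{[S]}\|\le\rho+\theta m$. Part (a) and (11) complete the proof. ∎

*Proof of Proposition 1(c).* Here $L\to\infty$, so $\rho^2\sim(\sigma^2+1/L)\log n$. Fix $s\in(0,1)$, and put $\theta=(1+\sigma^2L)^{-1}$ and $k=\lceil s\theta\log n/L\rceil$. For $j\le n/2$, let $H_j$ be its set of neighbors among $\{l>n/2\}$. Consider the event
$$|H_j|=k,\qquad k^{-1/2}\sum_{l\in H_j}\mathrm{Re}\,W_{jl}\ge\sqrt{s(1-\theta)\log n}.$$
The first condition has probability at least $(m/2k)^ke^{-m}\ge e^{-kL-m}\ge n^{-s\theta-o(1)}$. Given the first, the second has probability at least $n^{-s(1-\theta)-o(1)}$. These events are independent over $j$, so whp one occurs.

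Take the first such $j$. Its choice does not depend on the edges inside $\{l>n/2\}$, so $H_j$ spans no edge with probability at least $1-k^2p\to1$. The unit vector equal to $1/\sqrt2$ at $j$ and to $1/\sqrt{2k}$ on $H_j$ then has Rayleigh quotient at least
$$\sqrt k+\sigma\sqrt{s(1-\theta)\log n}\ge\sqrt{s(\sigma^2+1/L)\log n}.$$
Let $s\uparrow1$. ∎

### 5.2 Proofs of Propositions 2 and 3

*Proof of Proposition 2.* We have $\mathbb E\sum_j(b_j-m)^2\le Cnm$. In the trimmed case this follows from (10), since $b_j\le4m$ and $b_j=\deg_j$ outside $N[S_0^c]$.

By (8) and Weyl's inequality, all eigenvalues of $B$ other than $\lambda^*$ have modulus at most $(1-\epsilon)m$. Write $\mathbf 1=\alpha_0v+v_\perp$ with $v_\perp\perp v$ and $\alpha_0\ge0$. Then
$$n\alpha_0^2(\lambda^*-m)^2+\epsilon^2m^2\|v_\perp\|^2\le\|(B-m)\mathbf 1\|^2=O_P(nm).$$
This proves the first two claims. Consequently the following event $\mathcal E$ holds whp: $\|B-pJ\|\le(1-\epsilon)m$, $|\lambda^*-m|\le m^{2/3}$, and at most $n/100$ entries of $v$ are below $0.9$.

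Fix $j$. Build $B'$ from the graph $A$ with vertex $j$ removed, by the rule that builds $B$ from $A$, with the same $m$. Choose a leading eigenvector $w\ge0$ of $B'$ with $\|w\|^2=n$, as a function of $B'$. It is independent of $a=(A_{jk})_{k\ne j}$. Outside an event of probability $e^{-2m}$, $B'$ is the principal submatrix of $B$ without $j$, and $a=(B_{jk})_{k\neq j}$. The exceptional event is empty in the plain case and is $\{j\in N[S_0^c]\}$ in the trimmed case.

Suppose we are outside that event, $\mathcal E$ holds, and $v_j\le1$. The vector $v'=(v_k)_{k\ne j}$ solves $(\lambda^*-B')v'=v_ja$. Let $Q$ be the inverse of $\lambda^*-B'$ on $w^\perp$, extended by zero. By interlacing, $0\preceq Q\preceq(C/m)I$. We have
$$v'=\alpha w+v_jQa,\qquad\alpha\ge0.$$
Since $\|a\|\le\|B\|=\lambda^*$, we have $\|Qa\|\le C$. Comparing squared norms gives $\alpha=1-O(1/n)$. Using $Q\succeq0$, we conclude that
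$$\|v'-w\|\le C,\qquad \lambda^*v_j=a^Tv'\ge\alpha\,a^Tw.\tag{15}$$

We apply (15) twice. First, at least $0.98n$ entries of $w$ are at least $0.8$. If $v_j<1/2$, then $j$ has at most $0.7m$ neighbors among them. Independence and Chernoff's inequality give $\mathbb P(\mathcal E,\,v_j<1/2)\le e^{-cm}$. After decreasing $c$, Markov's inequality shows that $\mathcal E'=\mathcal E\cap\{\#\{k:v_k<1/2\}\le ne^{-cm}\}$ holds whp.

Second, on $\mathcal E'$ at most $s=ne^{-cm}+C$ entries of $w$ are below $0.4$. If $v_j<1/(3m)$, then by (15) every neighbor of $j$ is among them. Since $ps=O(1)$, independence gives
$$\mathbb P\big(\mathcal E',\ \deg_j\ge1,\ v_j<1/(3m)\big)\le e^{-2m}+Csp\,e^{-m}.$$
Thus $\mathbb E[N_1;\mathcal E']\le o(ne^{-m})+Cme^{-m}$. If $ne^{-m}$ is bounded, then $N_1=0$ whp. If $ne^{-m}\to\infty$, then $N_0=(1+o_P(1))ne^{-m}$ by Chebyshev's inequality. In both cases $N_1=o_P(N_0)$. ∎

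For $S\subset[n]$, let $S^{(k)}$ be the set of vertices within distance $k$ of $S$ in the graph $B$.

**Lemma 3.** *Let $M$ be a Hermitian block matrix supported on the edges of $B$, with $\|M-pJ\otimes I\|\le(1-\epsilon)m$. Suppose $MD=D\Lambda+R$, where $\Lambda\succeq(1-\epsilon/4)mI$. If $|S^{(k)}|\le\epsilon n/2$, then*
$$\|D_S\|_F\le e^{-\epsilon k/4}\|D\|_F+\frac4{\epsilon m}\|R_{S^{(k)}}\|_F.$$

*Proof of Proposition 3.* Expectations in this proof are conditional on $A$. They yield $O_P$ bounds by Markov's inequality.

*Step 1: graph estimates.* Put $k=\lfloor\sqrt m\rfloor$. Whp $\max_jb_j\le\|B\|^2\le2m^2$ and $|T|\le ne^{-cm}$. Hence
$$|T^{(2k+1)}|\le ne^{-cm}(1+2m^2)^{2k+1}=o(n).$$
Lemma 3, applied to $Bv=\lambda^*v$, gives
$$\sum_{j\in T^{(k+1)}}v_j^2\le ne^{-\epsilon k/2}.\tag{16}$$
Splitting the first sum below over $T$ and $T^c$, and using Proposition 2 and its proof, we get
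$$\sum_jb_j(v_j-1)^2=O_P(n),\qquad\sum_jb_jv_j^2=O_P(nm),\qquad\sum_jb_j^2=O_P(nm^2).\tag{17}$$

*Step 2: residuals.* Write $Y=B\otimes I_d+\sigma\mathcal W_B+E$. In the plain case $E=0$. In the trimmed case, $E_{jl}=-X_{jl}$ on the edges of $B$ that meet $S_0\setminus S_1$, and $E_{jl}=0$ elsewhere. By Cauchy–Schwarz and (12),
$$\mathbb E\|E_{jl}\|^4\le Cm^2e^{-cm/\tau}\le\tau^2m^{-20}.$$
In this case $b_j\le4m$ and $\mathbb E\|G_j\|^4\le C\tau^2$. Using Cauchy–Schwarz within each row, and then for the expectations, gives
$$\sum_j\|(EV^*)_j\|^2+\sum_j\|(EG)_j\|^2=O_P(n\tau m^{-8}).\tag{18}$$

Let $R=(Y-\lambda^*)V^*=\sigma\mathcal W_BV^*+EV^*$. The block $(\mathcal W_BV^*)_j$ is a standard Gaussian block times $(\sum_lB_{jl}v_l^2)^{1/2}$. Likewise $G_j$ is a standard Gaussian block times $\sigma\sqrt{b_j}/m$. So (16)–(18) give
$$\sum_j\|R_j\|^2=O_P(nm^2\tau),\quad\|R_{T^{(k)}}\|_F^2=O_P(nd\tau m^{-8}),\quad\sum_j\|G_j\|^2=O_P(n\tau).\tag{19}$$
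Note that $\sum_j\|R_j\|^2$ dominates both $\|R\|^2$ and $\|R\|_F^2/d$, and similarly for $G$.

By the min–max principle, $\lambda_d(Y)\ge\lambda^*-\|R\|/\sqrt n=(1-o_P(1))m$. By (8), $\lambda_{d+1}(Y)\le(1-\epsilon)m$. Put $\Pi=I-UU^H$. Whp, for every matrix $M$,
$$\|\Pi M\|\le\frac2{\epsilon m}\|(Y-\lambda^*)M\|,\tag{20}$$
and the same holds in Frobenius norm.

*Step 3: first-order approximation.* Let $\tilde V=V^*+G$. Then
$$(Y-\lambda^*)\tilde V=\sigma\mathcal W_B\big((v-\mathbf 1)\otimes I_d\big)+(m-\lambda^*)G+(B\otimes I_d)G+\sigma\mathcal W_BG+E\tilde V.$$
The expected squared Frobenius norms of the first four terms are at most, respectively,
$$\sigma^2d^2\sum_jb_j(v_j-1)^2,\quad\frac{(m-\lambda^*)^2\sigma^2d^2}{m^2}\sum_jb_j,\quad\frac{2\sigma^2d^2}{m^2}\sum_jb_j^2,\quad\frac{3\sigma^4d^3}{m^2}\sum_jb_j^2.$$
For the third, split $\sum_{i,l}B_{ji}B_{il}W_{il}$ into its parts with $i<l$ and $i>l$. Each is a sum of independent blocks. For the fourth, the off-diagonal blocks of $\mathcal W_B^4$ have mean zero, by invariance under conjugation by block signs. Wick's formula then gives
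$$\mathbb E\|\mathcal W_B^2(\mathbf 1\otimes I_d)\|_F^2=\mathbb E\operatorname{tr}\mathcal W_B^4\le3d\sum_j(db_j)^2.$$
Combining these bounds with (17), (18) and (20) yields $\|\Pi\tilde V\|_F^2=O_P(nd\tau\eta)$.

Let $\Gamma=U^H\tilde V/\sqrt n$ and $O=\mathcal P(\Gamma)$. Since $|s-1|\le|s^2-1|$ for each singular value $s$,
$$\|\Gamma-O\|_F\le\|\Gamma^H\Gamma-I\|_F\le\frac1n\big(2\|V^{*H}G\|_F+\|G^HG\|_F+\|\tilde V\|\,\|\Pi\tilde V\|_F\big).$$
The same splitting as above gives $\mathbb E\|V^{*H}G\|_F^2\le2\sigma^2d^2m^{-2}\sum_jb_jv_j^2=O_P(nd\tau)$. By (19), $\|G^HG\|_F=O_P(n\tau\sqrt d)$ and $\|\tilde V\|=O_P(\sqrt n)$. Since $1/n\le\eta$, we get $\|\Gamma-O\|_F^2=O_P(d\tau\eta)$. The first claim now follows from $V-\tilde V=\sqrt n\,U(O-\Gamma)-\Pi\tilde V$.

*Step 4: the exceptional set.* We have $YV=V\Lambda$, where $\Lambda=O^H\mathrm{diag}(\lambda_1(Y),\dots,\lambda_d(Y))O$. By (19) and (20), $\|\Pi V^*\|^2=o_P(n)$. So whp the singular values of $V^HV^*$ are at least $n/2$. The identity $(\Lambda-\lambda^*)V^HV^*=V^HR$ then gives $\|\Lambda-\lambda^*I\|_F=O_P(m\sqrt{d\tau})$.

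The matrix $D=V-V^*$ satisfies $\|D\|_F^2=O_P(nd\tau)$ and
$$YD=D\Lambda+V^*(\Lambda-\lambda^*I)-R.$$
Lemma 3, (16) and (19) give $\|D_T\|_F=O_P\big(\sqrt{nd\tau}\,(e^{-\epsilon k/4}+m^{-5})\big)$. This implies the second claim. ∎

### 5.3 Proof of Proposition 4

Write $\mathcal W=\mathcal W_A$ and $s_j(y)=(\sum_kA_{jk}|y_k|^2)^{1/2}$. The next lemma is uniform over vectors, so it applies to parts of an eigenvector.

**Lemma 4.** *Consider the phase model in the form (6).*

*(a) Whp $\|(A-pJ)x\|_1+\|\mathcal Wx\|_1\le Cn\sqrt m\,\|x\|_\infty$ for all $x\in\mathbb C^n$.*

*(b) For each $\zeta\in(0,1)$ there are $\delta_0,C_0>0$ such that whp the following holds. For every $y\in\mathbb C^n$ with at most $\delta_0n$ nonzero entries, all but $\zeta n$ indices $j$ satisfy*
$$|(\mathcal Wy)_j|\le C_0s_j(y),\qquad\sigma s_j(y)\le C_0|\mathrm{Im}(Xy)_j|.$$

*Proof of Proposition 4.* We work on the event of Lemma 4, for finitely many fixed values of $\zeta$, and on the event $\sum_j\deg_j^2\le4nm^2$. These hold whp. Suppose that $\lambda=\lambda_1(X)\ge(1+\epsilon)m$ and $\ell(\hat z,z^*)\le K\sigma^2/m$. We derive a contradiction.

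By the triangle inequality,
$$\sqrt{\ell(\mathbf 1,z^*)}\le\sqrt{\ell(\hat z,z^*)}+2\sqrt{\#\{j:u_j\ne0\}/n}.$$
So $u$ has at least $c_0n$ nonzero entries, for a fixed $c_0>0$. Now pass to the form (6) and multiply $u$ by a suitable phase. There are then numbers $e_j\ge0$ with
$$|\mathrm{Im}\,u_j|\le e_j|u_j|,\qquad\sum_je_j^2\le Kn\sigma^2/m.$$
Order the entries of $u$ by modulus. Let $I_\delta$ index the $\lceil\delta n\rceil$ largest ones, and let $t_\delta=\min_{j\in I_\delta}|u_j|$. Write $u=y^\delta+x^\delta$, where $y^\delta$ is the restriction of $u$ to $I_\delta$. Put $\mu_\delta=p\sum_kx_k^\delta$, so that $|\mu_\delta|\le mt_\delta$.

*Claim.* For each $\zeta\in(0,1)$ there are $\delta(\zeta),C(\zeta)>0$, depending also on $K$, such that for each fixed $\delta\le\delta(\zeta)$, all but $\zeta n$ indices satisfy
$$|(Xx^\delta)_j-\mu_\delta|\le o(m)t_\delta,\qquad|(Xy^\delta)_j|\le2\sqrt{\delta m}\,s_j(y^\delta),\tag{21}$$
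$$\sqrt{\delta m/2}\;t_\delta\le s_j(y^\delta)\le C(\zeta)\sqrt m\,t_\delta.\tag{22}$$

To prove the claim, drop $\delta$ from the notation. By Cauchy–Schwarz, $\sum_j(Ae)_j\le2n\sigma\sqrt{Km}$. By Lemma 4(a) and Markov's inequality, all but $\zeta n/2$ indices satisfy
$$|(Ax)_j-\mu|+|(\mathcal Wx)_j|\le C_1\sqrt m\,t,\qquad\Big|\sum_{k\in I}A_{jk}-p|I|\Big|\le C_1\sqrt m,$$
$$e_j\le C_1\sigma/\sqrt m,\qquad(Ae)_j\le C_1\sigma\sqrt m,$$
where $C_1$ depends only on $\zeta$ and $K$. Discard a further $\zeta n/2$ indices using Lemma 4(b).

Each remaining $j$ has between $\delta m/2$ and $2\delta m$ neighbors in $I$. This gives the lower bound in (22). Together with Cauchy–Schwarz and $\sigma=o(\sqrt m)$, the displayed bounds also give (21). Next,
$$|\mathrm{Im}(Xx)_j|\le t(Ae)_j+\sigma|(\mathcal Wx)_j|\le2C_1\sigma\sqrt m\,t,$$
and (21) gives $\lambda|u_j|\le2mt+2\sqrt{\delta m}\,s_j(y)$. Since $Xy=\lambda u-Xx$,
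$$\sigma s_j(y)\le C_0\big(e_j\lambda|u_j|+|\mathrm{Im}(Xx)_j|\big)\le C_0C_1\sigma\big(4\sqrt m\,t+2\sqrt\delta\,s_j(y)\big).$$
Divide by $\sigma>0$. If $4C_0C_1\sqrt\delta\le1$, the last term can be absorbed. This proves the claim.

We use the claim at three scales. Let $C_2=C(1/4)$, and choose $\delta_1\le\min\{c_0,\delta(1/4)\}$ with $2C_2\sqrt{\delta_1}\le\epsilon/4$. Since $t_{\delta_1}>0$, we may rescale $u$ so that $t_{\delta_1}=1$. By (21) and (22), at least $3n/4$ indices satisfy
$$\lambda|u_j|\le(1+\epsilon/3)m.\tag{23}$$
For any fixed $\delta\le\delta_1$, some index satisfies (22), with $\zeta=1/4$, at both $\delta$ and $\delta_1$. Since $s_j(y^\delta)\le s_j(y^{\delta_1})$, it follows that $t_\delta\le C_2\sqrt{2/\delta}$.

Now put $\zeta=\delta_1/4$, $\delta_2=\min\{\delta_1,\delta(\zeta)\}$ and $C_3=C(\zeta)C_2\sqrt{2/\delta_2}$. Choose $\delta_3\le\delta_2$ with $2C_3\sqrt{\delta_3}\le\epsilon/8$. Apply (22) at $\delta_2$ and (21) at $\delta_3$. All but $\delta_1n/2$ indices satisfy
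$$|\lambda u_j-\mu_{\delta_3}|\le o(m)+2\sqrt{\delta_3m}\,s_j(y^{\delta_2})\le o(m)+2C_3\sqrt{\delta_3}\,m\le\epsilon m/6.$$
One of these indices satisfies (23). One of them lies in $I_{\delta_1}$ and so has $|u_j|\ge1$. Comparing the two gives $\lambda\le(1+2\epsilon/3)m$, a contradiction. ∎

### 5.4 Proofs of Theorems 1–4

**Lemma 5.** *For $M,F\in\mathbb F^{d\times d}$ and every choice of $\mathcal P(M)$,*
$$\|\mathcal P(M)-I\|_F\le\|\mathrm{sk}(F)\|_F+4\|F\|\,\|F\|_F+4\|M-I-F\|_F.$$
*If $M=0$, the bound also holds with $0$ in place of $\mathcal P(M)$.*

*Proof of the upper bounds, assuming (8).* Take $O$ from Proposition 3. Then $n\ell\le\sum_j\|\hat Z_jO-I\|_F^2$, for either estimator. We split the indices into three groups.

For $j\notin T$, Lemma 5 with $M=V_j/v_j$ and $F=G_j$ gives
$$\|\hat Z_jO-I\|_F\le\|\mathrm{sk}(G_j)\|_F+4\|G_j\|\,\|G_j\|_F+8|1-v_j|\,\|G_j\|_F+8\|V_j-V_j^*-G_j\|_F.$$
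For each of the last three terms, the sum of squares is $O_P(nr\eta)$. This follows from Proposition 3, (17), and
$$\mathbb E[\|G_j\|^2\|G_j\|_F^2\mid A]\le Cd\tau^2b_j^2/m^2,\qquad\mathbb E[\|G_j\|_F^2\mid A]=d\tau b_j/m.$$
For the main term, let $\Xi=(\sum_j\|\mathrm{sk}(G_j)\|_F^2)^{1/2}$. Since $\sum_jb_j\le\sum_j\deg_j\le nm+O_P(\sqrt{nm})$,
$$\mathbb E[\Xi^2\mid A]=\frac rm\sum_jb_j\le nr(1+O_P(\eta)).$$
As a function of the noise, $\Xi$ is Lipschitz with constant $\sigma\sqrt{2n}/m\le C\sqrt{nr\eta}$. Gaussian concentration gives $\Xi\le\sqrt{nr}(1+O_P(\sqrt\eta))$. By Minkowski's inequality, the first group contributes at most $nr(1+O_P(\sqrt\eta))$.

For $j\in T$ with $v_j\ge1/(3m)$, Lemma 5 with $F=0$ bounds the error by $12m\|V_j-V_j^*\|_F$. By Proposition 3, these indices contribute $O_P(nr/m)$.

There remain $N_0+N_1$ indices, each contributing at most $4d$. Proposition 2 now gives (3) and (5). At an isolated vertex $U_j=0$, because $\lambda_d(Y)>0$. There the trimmed estimator contributes exactly $d$, which gives the upper bounds in Theorems 3 and 4. ∎

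*Verification of (8).* In the trimmed case, $|S_1^c|=o_P(n)$ by (10) and (12). Proposition 1(a) and (11) give $\|Y-\bar X\|\le0.3m+o_P(m)$. With $\sigma=0$ and $S=S_0$, they give $\|B-pJ\|=o_P(m)$.

In the plain case, suppose $\limsup\rho/m<1$. Apply Proposition 1(b) to $X$, and again with $\sigma=0$, which only decreases $\rho$. This gives (8) and proves Theorem 2.

For Theorem 1(a), write $\rho^2=\sigma^2\log n+(\log n)/L+(\sigma^2\log n)/L$. The last term is $o(m^2)$. Indeed, if $L\to\infty$ we use $\sigma^2\log n\le m^2$, and if $L$ is bounded we use $\log n=O(m)$ and $\sigma^2=o(m)$. For the middle term, either $m\le\sqrt{\log n}\log\log n$, in which case $L\ge(1/2-o(1))\log\log n$, or else $\log n=o(m^2)$. Hence $\rho^2\le(1+o(1))m_*^2+o(m^2)$, and $\limsup\rho/m<1$. The same calculation gives the condition for fixed $d$ in Section 3. ∎

*Proof of Theorem 1(b).* From $m\le m_*$ and $\sigma^2=o(m)$ we get $m=o(\log n)$. If $m\ge\sqrt{\log n}/\log\log n$, then $L\le(1/2+o(1))\log\log n$, so $\rho\ge(1-o(1))m_*$. Otherwise $\rho^2\ge(1-o(1))\log n/\log\log n\gg m^2$. In both cases $\liminf\rho/m>1$. Apply Propositions 1(c) and 4. ∎

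*Proof of the lower bounds in Theorems 3 and 4.* Draw the signals $Z_1,\dots,Z_n$ independently from Haar measure on $\mathcal G$. Let $\hat Z$ be any estimator with finite Bayes risk. Let $\mathcal F_j$ be generated by the data, any auxiliary randomness, and $(Z_k)_{k\ne j}$. Put
$$M_j=\mathbb E[Z_j\mid\mathcal F_j],\qquad C_j=\mathbb E[(Z_j-M_j)^H(Z_j-M_j)\mid\mathcal F_j],\qquad\bar C=\frac1n\sum_jC_j.$$

*Step 1: removing the global alignment.* Let $H_j=Z_j^H\hat Z_j$. Let $\bar H$ be their average, and $\bar H_{-j}$ their average without $j$. With $O=\mathcal P(\bar H)$,
$$\ell=\frac1n\sum_j\|H_j-\bar H\|_F^2+\|\bar H-O\|_F^2.$$
Both $\hat Z_j$ and $\bar H_{-j}$ are $\mathcal F_j$-measurable, so
$$\mathbb E\|H_j-\bar H_{-j}\|_F^2=\mathbb E\|\hat Z_j-Z_j\bar H_{-j}\|_F^2\ge\mathbb E\|C_j^{1/2}\bar H_{-j}\|_F^2.$$
We have $C_j\preceq I$ and $\bar H-\bar H_{-j}=(H_j-\bar H_{-j})/n$. Minkowski's inequality therefore gives
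$$\mathbb E\|C_j^{1/2}\bar H\|_F^2\le\Big(\frac{n+1}{n-1}\Big)^2\mathbb E\|H_j-\bar H\|_F^2.$$
Expanding around $O$ and completing the square shows that $\|\bar C^{1/2}\bar H\|_F^2+\|\bar H-O\|_F^2\ge\operatorname{tr}\bar C-\|\bar C\|_F^2$. Hence
$$\mathbb E\ell\ge\Big(\frac{n-1}{n+1}\Big)^2\big(\mathbb E\operatorname{tr}C_1-d\,\mathbb E\|\bar C\|^2\big).\tag{24}$$

*Step 2: the error term.* If $j$ is isolated, then $C_j=I$. If $\deg_j=k\ge1$, the posterior of $Z_j$ given $\mathcal F_j$ depends only on $k$ and
$$k^{-1}\sum_lX_{jl}Z_l=Z_j+\sigma k^{-1/2}W,$$
where $W$ is a standard Gaussian block. Comparing $M_j$ with this estimator gives $C_j\preceq\sigma^2k^{-1}\mathbb E[W^HW\mid\mathcal F_j]$. So $\mathbb E[\|C_j\|^2\mid A]\le C(d\sigma^2/k)^2$.

Put $q=(1-p)^{n-1}$. We have $\mathbb E[\deg_j^{-2};\deg_j\ge1]\le C/m^2$ and $\mathbb E(N_0/n)^2\le q/n+q(1-p)^{n-2}$. Therefore
$$d\,\mathbb E\|\bar C\|^2\le2d\,\mathbb E(N_0/n)^2+Cd\tau^2=o(dq+r).\tag{25}$$

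*Step 3: one coordinate.* Suppose $\sigma>0$, and condition on $\deg_1=k\ge1$. Each real coordinate of the noise $\sigma k^{-1/2}W$ has variance $\nu=\beta\sigma^2/(2k)$. Let $E_1,\dots,E_N$ be an orthonormal basis of the Lie algebra of $\mathcal G$ for $\langle P,Q\rangle=\mathrm{Re}\operatorname{tr}P^HQ$. Here $N=1$ for phases and $N=d(d-1)/2$ for $\mathcal O(d)$. In both cases $\sum_aE_a^2=-(N/d)I$.

Let $\psi_a$ be the score at $t=0$ along the curve $Z_1e^{tE_a}$, so that $\mathbb E\psi_a^2=1/\nu$. Let $f_a=\langle M_1,Z_1E_a\rangle=\langle M_1-Z_1,Z_1E_a\rangle$. Put $\omega=\mathbb E\|M_1-Z_1\|_F^2=\mathbb E\operatorname{tr}C_1$. Integration by parts against Haar measure gives
$$\sum_a\mathbb E[f_a\psi_a]=-\sum_a\mathbb E\langle M_1,Z_1E_a^2\rangle=\frac Nd(d-\omega).$$
By the Cauchy–Schwarz and Bessel inequalities, the left side is at most $\sqrt{\omega N/\nu}$. Since $\omega\le d^2\sigma^2/k$,
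$$\omega\ge N\nu(1-\omega/d)^2\ge N\nu(1-2d\sigma^2/k).$$
For $k=(1+o(1))m$, the right side is $(1-o(1))r$. Averaging over the degree gives $\mathbb E\operatorname{tr}C_1\ge dq+(1-o(1))r$, which also holds trivially if $\sigma=0$. Combine this with (24) and (25). ∎

### 5.5 Proofs of Auxiliary Lemmas

*Proof of Lemma 1.* The norm $R$ is $\sigma$-Lipschitz in the noise, whose real coordinates have variance $\beta/2$. By Gaussian concentration it suffices to bound $\mathbb ER$. For phases, $\mathbb ER^2=k(1+\sigma^2)$.

In the real case with $k\ge1$, a rotation of the columns turns the matrix into $(\sqrt kI+\sigma W',\sigma W'')$. Here $W'$ and $W''$ are standard Gaussian, of sizes $d\times d$ and $d\times(k-1)d$. So $R\le\sigma\|W'\|+(k+\sigma^2\|W''\|^2)^{1/2}$. The norm of a standard Gaussian $a\times b$ matrix has mean at most $\sqrt a+\sqrt b$ and variance at most one. Therefore
$$\mathbb ER\le2\sigma\sqrt d+\big(k+\sigma^2(\sqrt{kd}+2\sqrt d)^2\big)^{1/2}\le\sqrt{k(1+d\sigma^2)}+4\sigma\sqrt d.\qquad∎$$

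*Proof of Lemma 2.* We follow the comparison in [18, Section 4]. Let $s_j(x)^2=\sum_kB_{jk}\|x_k\|^2$. For $x,y\in\mathcal T$, put $f=x+y$, $h=x-y$ and $w_j=\|x_j\|^2-\|y_j\|^2$. Since $x_jx_k^H-y_jy_k^H=(f_jh_k^H+h_jf_k^H)/2$,
$$\mathbb E(x^H\mathcal W_Bx-y^H\mathcal W_By)^2\le2\sum_{j,k}B_{jk}\|h_j\|^2\|f_k\|^2\le2\sum_j(s_j(x)+s_j(y))^2\|h_j\|^2.$$
Take squared norms in the identity
$$2\big(s_j(x)x_j-s_j(y)y_j\big)=(s_j(x)+s_j(y))h_j+(s_j(x)-s_j(y))f_j.$$
The cross term is $2(Bw)_jw_j$. With $|B|=(B^2)^{1/2}$, the increment variance is thus at most
$$8\sum_j\|s_j(x)x_j-s_j(y)y_j\|^2+4w^T|B|w.$$
Let $g_j$ be independent standard Gaussian vectors in $\mathbb F^d$, and let $\xi\sim\mathcal N(0,|B|)$ be independent of them. Put $\chi_k=\sum_jB_{jk}\|g_j\|^2$. By the Sudakov–Fernique inequality, symmetry and Cauchy–Schwarz,
$$\begin{aligned}\mathbb E\sup_{\mathcal T}|x^H\mathcal W_Bx|&\le C\,\mathbb E\sup_{\mathcal T}\sum_js_j(x)\,\mathrm{Re}(g_j^Hx_j)+C\,\mathbb E\sup_{\mathcal T}\sum_k\xi_k\|x_k\|^2\\&\le C\,\mathbb E\sup_{\mathcal T}\Big(\sum_k\chi_k\|x_k\|^2\Big)^{1/2}+C\,\mathbb E\sup_{\mathcal T}\sum_k|\xi_k|\,\|x_k\|^2.\end{aligned}$$
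Let $q=\log M$. For nonnegative $a_k$ and $x\in\mathcal T$, Hölder's inequality gives $\sum_ka_k\|x_k\|^2\le e\,(n^{-1}\sum_ka_k^q)^{1/q}$. Finally $(\mathbb E\chi_k^q)^{1/q}\le C(Dd+q)$, and $(\mathbb E|\xi_k|^q)^{1/q}\le CD^{1/4}\sqrt q$ because $|B|_{kk}\le\sqrt D$. The result follows from $q\le\sqrt D$. ∎

*Proof of Lemma 3.* For $i<k$, the rows of $MD$ in $S^{(i)}$ involve only the rows of $D$ in $S^{(i+1)}$. Also $\|M_{[S^{(i+1)}]}\|\le(1-\epsilon)m+p|S^{(k)}|\le(1-\epsilon/2)m$. Thus
$$(1-\epsilon/4)m\|D_{S^{(i)}}\|_F\le(1-\epsilon/2)m\|D_{S^{(i+1)}}\|_F+\|R_{S^{(k)}}\|_F.$$
Iterate and sum the geometric series, using $(1-\epsilon/2)/(1-\epsilon/4)\le e^{-\epsilon/4}$. ∎

*Proof of Lemma 4.* (a) This is the cut norm argument of [12]. By separating real and imaginary parts and using convexity, it suffices to bound $|a^T(A-\mathbb EA)b|$ and $|a^T\mathcal Wb|$ for $a,b\in\{\pm1\}^n$. The first is a sum of independent centered terms bounded by two, with variance at most $2nm$. Whp $A$ has at most $nm$ edges, and given such an $A$ the second is Gaussian with variance at most $4nm$. By Bernstein's inequality and the Gaussian tail bound, each exceeds $Cn\sqrt m$ with probability at most $e^{-2n}$. Take a union bound over the $4^n$ pairs.

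(b) Fix a support $I$ of size $\lfloor\delta_0n\rfloor$. The arrays $(A_{jk},A_{jk}W_{jk})_{k\in I}$, for $j\notin I$, are independent and identically distributed. Fix $y$ supported on $I$. Given $A$, we have $(\mathcal Wy)_j\sim\mathcal{CN}(0,s_j(y)^2)$, and $\mathrm{Im}(Xy)_j$ is Gaussian with variance $\sigma^2s_j(y)^2/2$. So the two inequalities fail with probability at most $e^{-C_0^2}+2/C_0$. This is at most $\zeta/4$ for large $C_0$.

We make this uniform in $y$ using two standard results. A family of sets defined by a Boolean combination of $s$ polynomial inequalities, of degree at most $D$ and with $k$ real parameters, has VC dimension at most $2k\log_2(8eDs)$ [11]. For $N$ independent samples and a family of VC dimension at most $h\le N$, empirical frequencies are uniformly within $t$ of their means, except with probability $8(eN/h)^he^{-Nt^2/32}$ [5, Chapters 12–13].

After squaring, our two inequalities have degree at most four and $2|I|$ real parameters. So the VC dimension is at most $30|I|$. Take $t=\zeta/4$ and a union bound over $I$. The failure probability is at most $8\exp(C\delta_0\log(1/\delta_0)n-c\zeta^2n)$, which tends to zero for small $\delta_0\le\zeta/2$. Outside this event at most $\zeta n/2+|I|\le\zeta n$ indices fail. ∎

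*Proof of Lemma 5.* For polar decompositions $M=PS$ and $M'=P'S'$,
$$\langle M-M',P-P'\rangle=\tfrac12\operatorname{tr}\big((S+S')(P-P')^H(P-P')\big).$$
This gives the bound of Li [15], valid also when one of the matrices is singular:
$$\|P-P'\|_F\le\frac{2\|M-M'\|_F}{s_{\min}(M)+s_{\min}(M')}.$$
If $\|F\|\le1/2$, apply it to $M$ and $I+F$. Then apply it to $I+F$ and the positive definite matrix $I+(F+F^H)/2$. This yields
$$\|\mathcal P(M)-I\|_F\le4\|M-I-F\|_F+(1+2\|F\|)\|\mathrm{sk}(F)\|_F.$$
If $\|F\|>1/2$, apply it to $M$ and $I$, and use $2\|F\|_F\le4\|F\|\,\|F\|_F$. Finally, if $M=0$, both $I$ and $-I$ are polar factors, and the last assertion follows by convexity. ∎
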